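\documentclass[11pt]{article}

\usepackage[a4paper,margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumitem}
\usepackage[hidelinks]{hyperref}
\setlist[enumerate]{label=\textup{(\roman*)}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}

\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Mat}{M}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\Trd}{Trd}
\DeclareMathOperator{\sgn}{sgn}
\DeclareMathOperator{\Jac}{Jac}
\DeclareMathOperator{\im}{im}
\newcommand{\cQ}{\mathcal Q}
\newcommand{\cP}{\mathcal P}
\newcommand{\cR}{\mathcal R}
\newcommand{\cU}{\mathcal U}
\newcommand{\Kx}{K\langle x\rangle}
\newcommand{\ii}{\mathfrak i}
\newcommand{\op}{\mathrm{op}}

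\title{Free pencils and the Amer--Brumer and Pfister principles\\ for arbitrary systems of quadratic forms}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We extend the Amer--Brumer theorem from two quadratic forms to any number. Over a field of characteristic different from $2$, forms $q_1,\ldots,q_r$ have a common totally isotropic subspace of dimension $k$ if and only if the Hermitian form $q_1+x_2q_2+\cdots+x_rq_r$ has one over the free skew field. With commuting variables this fails for $r=3$. We also prove Pfister's local--global principle for every system, singular or not: the system is weakly hyperbolic if and only if $\sum X_i\otimes q_i$ has total signature zero for all symmetric matrices $X_i$. This replaces the conjecture of First that Xu disproved. The same matrix pencils classify systems up to isometry, which gives Sylvester's law of inertia for systems over real closed fields. We deduce a Cassels--Pfister theorem for free algebras and a local--global principle for the Witt group of the free skew field.
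\end{abstract}

\section{Introduction}

Let $K$ be a field of characteristic different from $2$, and let $\cQ=\{q_1,\ldots,q_r\}$ be a system of quadratic forms on $K^n$. One would like to read the isotropy, hyperbolicity and isometry class of $\cQ$ from single forms built out of the $q_i$. Two known results of this kind concern pairs.

The first is a version of Pfister's local--global principle. Over a number field or a real closed field, First showed that a nonsingular pair has a hyperbolic multiple exactly when all forms in its adjoint closure have total signature zero \cite[Theorem~B]{First2020}. He conjectured the same for singular pairs and asked about larger systems. Xu refuted the conjecture with a pair in dimension seven \cite{Xu2026}.

The second is the theorem of Amer and Brumer \cite{Amer1976,Brumer1978}: two forms $q_1,q_2$ have a common nontrivial zero exactly when $q_1+tq_2$ is isotropic over $K(t)$. Amer also proved this for totally isotropic subspaces of any dimension. Examples of Pfister, Cassels and Coray show that the statement is false for $q_1+t_2q_2+t_3q_3$. For $r\geq3$, Colliot-Th\'el\`ene and Levine proved a weaker version, with zero-cycles of degree one in place of rational points; see \cite{CTL2010} for this result and the examples.

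We show that both principles hold for all systems when the coefficients of the pencil do not commute. Let $\cU$ be the free skew field over $K$ on $x_2,\ldots,x_r$, with the involution fixing $K$ and every $x_i$. The \emph{free pencil} of $\cQ$ is the Hermitian form
\[
 H_{\cQ}=q_1+x_2q_2+\cdots+x_rq_r
\]
on $\cU^n$. Write $\ii(\cQ)$ for the largest dimension of a subspace of $K^n$ on which all $q_i$ vanish, and $\ii(H_{\cQ})$ for the largest dimension of a subspace of $\cU^n$ on which $H_{\cQ}$ vanishes.

\begin{theorem}[Amer--Brumer theorem for arbitrary systems]
\label{thm:AB}
For every system $\cQ$,
\[
 \ii(\cQ)=\ii(H_{\cQ}).
\]
In particular, $q_1,\ldots,q_r$ have a common nontrivial zero over $K$ if and only if $H_{\cQ}$ is isotropic over $\cU$.
\end{theorem}

For $r=2$ we have $\cU=K(x_2)$, and this is Amer's theorem. For larger $r$, it turns the existence of a rational point on any projective variety into the isotropy of one Hermitian form (Corollary~\ref{cor:varieties}). It also yields the Cassels--Pfister theorem in any number of noncommuting variables (Theorem~\ref{thm:CP}), although the commutative statement fails in two variables.

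To obtain ordinary quadratic forms, we use matrices as coefficients. If $X=(X_1,\ldots,X_r)$ is a tuple of symmetric $N\times N$ matrices over a field $E\supseteq K$, we call
\[
 \cQ(X)=X_1\otimes q_1+\cdots+X_r\otimes q_r
\]
an \emph{evaluation} of $\cQ$ of size $N$ over $E$. Those of size one form the usual pencil. A \emph{rational extension} of $K$ is a rational function field $K(t_1,\ldots,t_l)$ with $l\geq0$.

\begin{theorem}[Pfister's principle for arbitrary systems]
\label{thm:Pfister}
Let $\cQ$ be a system of $r$ forms on $K^n$.
\begin{enumerate}
\item $\cQ$ is weakly hyperbolic if and only if every evaluation over $K$ has total signature zero.
\item $\cQ$ is hyperbolic if and only if every evaluation over every rational extension of $K$ is hyperbolic.
\end{enumerate}
In both parts, evaluations of size at most $rn$ suffice.
\end{theorem}

Hyperbolicity is meant in First's sense, recalled in Definition~\ref{def:hyp}. For Xu's pair, an evaluation of size two already has signature $-1$ (Example~\ref{ex:Xu}). The evaluations in fact determine the system.

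\begin{theorem}[Classification and the law of inertia]
\label{thm:inertia}
Let $\cQ$ and $\cQ'$ be systems of $r$ forms on $K^n$.
\begin{enumerate}
\item $\cQ\cong\cQ'$ if and only if $\cQ(X)\cong\cQ'(X)$ for every $X$ over every rational extension of $K$.
\item $m\times\cQ\cong m\times\cQ'$ for some $m\geq1$ if and only if $\cQ(X)$ and $\cQ'(X)$ have the same rank and total signature for every $X$ over $K$.
\item If $K$ is real closed, then $\cQ\cong\cQ'$ if and only if $\cQ(X)$ and $\cQ'(X)$ have the same rank and signature for every $X$ over $K$.
\end{enumerate}
In all three parts, tuples of size at most $2rn$ suffice.
\end{theorem}

These two theorems use degenerate evaluations as well as nondegenerate ones. The nondegenerate evaluations alone detect a weaker property. When $H_{\cQ}$ is nondegenerate, we call $\cQ$ \emph{metabolic} if $\ii(\cQ)=n/2$.

\begin{theorem}[Metabolic systems]
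\label{thm:metabolic}
Suppose that $H_{\cQ}$ is nondegenerate, as it is when some linear combination of the $q_i$ is nondegenerate.
\begin{enumerate}
\item Some multiple $m\times\cQ$ is metabolic if and only if every nondegenerate evaluation over $K$ has total signature zero. One can then take $m$ to be a power of $2$.
\item $\cQ$ is metabolic if and only if every nondegenerate evaluation over every rational extension of $K$ is hyperbolic.
\end{enumerate}
\end{theorem}

The classical proof of the Amer--Brumer theorem clears denominators and lowers degrees by Euclidean division. In two or more noncommuting variables, denominators cannot in general be cleared. We instead present an isotropic subspace as the kernel of a linear matrix and apply Cohn's description of ranks over $\cU$, in the form given by Fortin and Reutenauer \cite{Cohn1995,FR2004}.

The new step in Theorem~\ref{thm:Pfister} is that every form $\lambda(a^\sigma a)$ on the adjoint algebra is Witt equivalent to an evaluation, once the common radical is removed. Part~(i) then follows from First's trace criterion \cite[Theorem~A]{First2020}. Part~(ii) also needs the hyperbolicity theorems of Karpenko and Tignol \cite{Karpenko2010,Karpenko2012}. The closest precedent for Theorem~\ref{thm:inertia} is the work of Derksen, Klep, Makam and Vol\v{c}i\v{c} \cite{DKMV2023}, who classify matrix tuples up to similarity and up to left--right equivalence by ranks of pencils. We use their result and add what is needed for congruence. The passage to the adjoint algebra and the reduction modulo its radical are standard \cite{Bayer1987,QSS1979}. Reduction by an isotropic submodule, used for Theorem~\ref{thm:metabolic}, comes from \cite{QSS1979}; Sheiham applied it to Witt groups of quiver representations \cite{Sheiham2003}.

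Section~\ref{sec:prelim} fixes notation and states the quoted results. Section~\ref{sec:isotropy} proves Theorem~\ref{thm:AB} and the Cassels--Pfister theorem. Section~\ref{sec:adjoints} proves Theorems~\ref{thm:Pfister} and~\ref{thm:inertia}. Section~\ref{sec:metabolic} treats metabolic systems and the Witt group of $\cU$.

\section{Systems, adjoints, and the free skew field}
\label{sec:prelim}

Quadratic forms may be degenerate, and are identified with their symmetric bilinear forms and Gram matrices. We write $g\sim g'$ if the nondegenerate parts of $g$ and $g'$ are Witt equivalent. The total signature $\sgn g$ is the function that assigns to each ordering of $K$ the signature of $g$. It is zero when there are no orderings. Systems are indexed by $1,\ldots,r$. Isometries and orthogonal sums respect the indices, and $m\times\cQ$ denotes the sum of $m$ copies of $\cQ$.

\begin{definition}
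\label{def:hyp}
A system is \emph{hyperbolic} if its underlying space is the direct sum of two subspaces, each totally isotropic for all its forms. It is \emph{weakly hyperbolic} if some multiple is hyperbolic, and \emph{anisotropic} if its forms have no common nontrivial zero.
\end{definition}

A single form $g$ is hyperbolic exactly when $g\sim0$ \cite[Section~1]{First2020}. We use two standard consequences of the residue homomorphisms over a field $F$; see \cite[Chapters~VI and~IX]{Lam2005}.
\begin{enumerate}[label=\textup{(S\arabic*)}]
\item If a symmetric matrix over $F[t_1,\ldots,t_l]$ is hyperbolic over $F(t_1,\ldots,t_l)$, then each nondegenerate value of it, at a point over any extension of $F$, is hyperbolic.
\item If $g,g'$ are forms over $F$ and $g\perp zg'$ is hyperbolic over $F(z)$, then $g$ and $g'$ are hyperbolic.
\end{enumerate}

The \emph{adjoint algebra} of $\cQ$ is
\[
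 A(\cQ)=\{(\phi,\psi^{\op})\in\Mat_n(K)\times\Mat_n(K)^{\op}:
 \psi^tq_i=q_i\phi\text{ for all }i\},
\]
with involution $(\phi,\psi^{\op})^\sigma=(\psi,\phi^{\op})$. It commutes with extension of scalars, and $A(m\times\cQ)=\Mat_m(A(\cQ))$ with the $\sigma$-transpose involution. For $a=(\phi,\psi^{\op})\in A(\cQ)$ we have
\begin{equation}
\label{eq:square}
 a^\sigma a=(\psi\phi,(\psi\phi)^{\op}),
 \qquad q_i\psi\phi=\phi^tq_i\phi.
\end{equation}
An involution $\tau$ is \emph{hyperbolic} if $e+e^\tau=1$ for some idempotent $e$.

\begin{theorem}[First {\cite[Theorem~A and Sections~3--4]{First2020}}]
\label{thm:First}
Put $A=A(\cQ)$.
\begin{enumerate}
\item $\cQ$ is weakly hyperbolic if and only if the form $a\mapsto\Tr_{A/K}(a^\sigma a)$ has total signature zero. In that case $2^l\times\cQ$ is hyperbolic for some $l$.
\item $\cQ$ is hyperbolic if and only if $\sigma$ is hyperbolic, and this holds if and only if $\sigma$ induces a hyperbolic involution on each $\sigma$-stable simple factor of $A/\Jac A$.
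\end{enumerate}
\end{theorem}

\begin{theorem}[Karpenko, Tignol]
\label{thm:KT}
Let $B$ be a finite-dimensional simple $K$-algebra with a nonhyperbolic $K$-linear involution $\tau$, and let $F$ be the fixed field of $\tau$ in the center of $B$. There is a field extension $L/F$ such that $\tau_L$ is not hyperbolic and $B\otimes_FL$ is split if $\tau$ is orthogonal or unitary, and has index $2$ if $\tau$ is symplectic.
\end{theorem}

This combines \cite[Theorems~1.1 and~A.1]{Karpenko2010} and \cite[Theorem~1.1]{Karpenko2012}.

\begin{theorem}[{\cite[Theorem~5.2]{DKMV2023}}]
\label{thm:ranks}
Let $q_i,q_i'\in\Mat_n(K)$ for $1\leq i\leq r$. Suppose that $\sum T_i\otimes q_i$ and $\sum T_i\otimes q_i'$ have equal rank for all $T_i\in\Mat_{rn\times n}(K)$. Then there are invertible matrices $g,h$ with $q_i'=g^tq_ih$ for all $i$.
\end{theorem}

Write $\Kx=K\langle x_2,\ldots,x_r\rangle$ for the free algebra, and set $x_1=1$. The free skew field $\cU$ is its universal field of fractions \cite{Cohn1995}. Reversal of words extends uniquely to an involution $*$ of $\cU$. On matrices, $*$ includes transposition. Column vectors form right $\cU$-spaces, and a matrix $H=H^*$ defines the Hermitian form $(v,w)\mapsto v^*Hw$. For a subspace $S\subseteq K^s$, let $S_{\cU}$ be its span in $\cU^s$ and $S^\perp$ its orthogonal for the standard dot product.

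A matrix $M=\sum_{i=1}^rM_ix_i$ whose coefficients $M_i$ are matrices over $K$ is called \emph{linear}. The Hermitian linear matrices are exactly the free pencils. We need three known facts.
\begin{enumerate}[label=\textup{(F\arabic*)}]
\item Every matrix over $\cU$ can be written as $c\,\Gamma^{-1}b$, where $b,c$ are matrices over $K$ and $\Gamma$ is linear and invertible over $\cU$ \cite{Cohn1995,CR1999}.
\item If $G$ is a linear $s\times s$ matrix, then, by \cite[Theorem~1]{FR2004},
\[
 \dim_{\cU}\ker G=\max_{T\subseteq K^s}\Bigl(\dim T-\dim\sum_iG_iT\Bigr).
\]
\item If a linear matrix $G$ is invertible over $\cU$, then $\sum T_i\otimes G_i$ is invertible for some square matrices $T_i$ over $K$; see \cite{IQS2017}. For finite $K$, one chooses the $T_i$ over a finite extension and restricts scalars.
\end{enumerate}

\section{Isotropy of the free pencil}
\label{sec:isotropy}

We first consider the radical of a free pencil.

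\begin{lemma}
\label{lem:radical}
Let $G$ be a Hermitian linear $s\times s$ matrix. There is a subspace $S\subseteq K^s$, totally isotropic for every $G_i$, such that $\ker G\subseteq S_{\cU}$.
\end{lemma}

\begin{proof}
Put $d=\dim_{\cU}\ker G$ and $G(T)=\sum_iG_iT$. By (F2), some $T$ satisfies $\dim T-\dim G(T)=d$. Since $G$ maps $T_{\cU}$ into $G(T)_{\cU}$, its kernel meets $T_{\cU}$ in dimension at least $d$. Hence $\ker G\subseteq T_{\cU}$.

Let $T'=G(T)^\perp$. The $G_i$ are symmetric, so $G(T')\subseteq T^\perp$. Also $\dim T'-\dim T^\perp=d$, and the same argument gives $\ker G\subseteq T'_{\cU}$. The spaces $T$ and $T'$ are orthogonal for every $G_i$, so $S=T\cap T'$ has both properties.
\end{proof}

The next lemma will allow us to turn any totally isotropic subspace into a radical.

\begin{lemma}[Minimal presentations]
\label{lem:presentation}
Let $\Lambda\subseteq\cU^n$ have dimension $k\geq1$. There are a linear $f\times e$ matrix $M$ and a matrix $C\in\Mat_{n\times e}(K)$ such that
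\begin{enumerate}
\item $M$ has rank $f$ over $\cU$ and $C$ maps $\ker M$ isomorphically onto $\Lambda$, so that $e=f+k$;
\item no proper subspace $V\subset K^e$ satisfies $\ker M\subseteq V_{\cU}$.
\end{enumerate}
\end{lemma}

\begin{proof}
By (F1), write a matrix whose columns are a basis of $\Lambda$ as $c\,\Gamma^{-1}b$. Then $M=(\Gamma,-b)$ and $C=(c,0)$ satisfy (i). Among all pairs satisfying (i), take one with $e$ minimal; we allow $f=0$. Suppose that $\ker M\subseteq V_{\cU}$ with $V$ proper. Restrict $M$ and $C$ to $V$, and keep only a maximal left $\cU$-independent set of rows of the restricted matrix $M$. The kernel does not change, so (i) holds with a smaller $e$. This contradiction proves (ii).
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:AB}]
Extension of scalars gives $\ii(\cQ)\leq\ii(H_{\cQ})$. For the converse, put $H=H_{\cQ}$ and let $\Lambda\subseteq\cU^n$ be totally isotropic of dimension $k\geq1$. With $M$ and $C$ as in Lemma~\ref{lem:presentation}, consider the Hermitian linear matrix
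\[
 G=\begin{pmatrix}C^tHC&M^*\\M&0\end{pmatrix},
 \qquad
 G_i=\begin{pmatrix}C^tq_iC&M_i^t\\M_i&0\end{pmatrix}.
\]
The space of $u\in\cU^e$ with $w^*u=0$ for all $w\in\ker M$ has dimension $f$ and contains $\im M^*$. It therefore equals $\im M^*$. For $w\in\ker M$, the vector $C^tHCw$ lies in this space, because $\Lambda$ is totally isotropic. Hence $(w,\xi)\in\ker G$ for some $\xi\in\cU^f$. Thus $\ker G$ projects onto $\ker M$.

Let $S\subseteq K^e\oplus K^f$ be the subspace given by Lemma~\ref{lem:radical}. The $\cU$-span of its projection to $K^e$ contains $\ker M$. By Lemma~\ref{lem:presentation}(ii), this projection is all of $K^e$, so $\dim S\geq e$.

Let $T$ be the projection of $S$ to $K^f$, and put
\[
 V=\{w\in K^e:(w,0)\in S\},
 \qquad V_0=V\cap\ker C.
\]
Every $q_i$ vanishes on $C(V)$, and
\begin{equation}
\label{eq:V}
 \dim V=\dim S-\dim T\geq e-\dim T.
\end{equation}
For $w\in V_0$ and $(w',\xi)\in S$, isotropy of $S$ gives
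\[
 0=(w')^tC^tq_iCw+\xi^tM_iw=\xi^tM_iw.
\]
So $M$ maps $(V_0)_{\cU}$ into $(T^\perp)_{\cU}$. This map is injective, since $C$ vanishes on $(V_0)_{\cU}$ and is injective on $\ker M$. Therefore
\begin{equation}
\label{eq:V0}
 \dim V_0\leq f-\dim T.
\end{equation}
Subtracting \eqref{eq:V0} from \eqref{eq:V} gives $\dim C(V)\geq e-f=k$.
\end{proof}

\begin{corollary}
\label{cor:varieties}
For every projective variety $Y$ over $K$ there is a Hermitian linear matrix $H$ with the following property. For each field extension $L/K$, the set $Y(L)$ is nonempty if and only if $H$ is isotropic over the free skew field over $L$.
\end{corollary}

\begin{proof}
After a Veronese embedding, $Y$ is cut out by quadratic forms. Apply Theorem~\ref{thm:AB} to these forms over $L$.
\end{proof}

\begin{example}
Suppose that $a\in K$ is not a cube, and let
\[
 \cQ=\{z_1^2-z_0z_2,\ \ z_1z_2-az_0^2,\ \ z_2^2-az_0z_1\}.
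\]
The common zeros are the points $(1:\theta:\theta^2)$ with $\theta^3=a$. By Springer's theorem on odd-degree extensions, $q_1+t_2q_2+t_3q_3$ is isotropic over $K(t_2,t_3)$. By Theorem~\ref{thm:AB}, the free pencil is anisotropic, although it becomes isotropic after a cubic extension of $K$. So Springer's theorem fails for the infinite-dimensional division algebra $\cU$.
\end{example}

We now pass from zeros to represented values.

\begin{theorem}[Cassels--Pfister theorem for free algebras]
\label{thm:CP}
Let $\cQ$ be anisotropic, and let $\Phi\in\Mat_k(\Kx)$ be Hermitian of degree at most $2d+1$. If $\Phi=W^*H_{\cQ}W$ for some $W\in\Mat_{n\times k}(\cU)$, then this holds for some $W\in\Mat_{n\times k}(\Kx)$ of degree at most $d$.
\end{theorem}

\begin{proof}
Let $\omega$ be the $e\times k$ block column whose blocks are $\mu I_k$, where $\mu$ runs over the words in $x_2,\ldots,x_r$ of length at most $d$. The space $\omega\,\cU^k$ is defined by the block equations
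\[
 w_{x_i\mu}-x_iw_\mu=0\qquad(i\geq2,\ |\mu|<d).
\]
Thus it is the kernel of a linear $f\times e$ matrix $M$, where $e=f+k$. Each word of length at most $2d+1$ has the form $\mu^*x_i\nu$ with $|\mu|,|\nu|\leq d$ and $i\geq1$. Hence $\Phi=\omega^*B\omega$ for a linear matrix $B$, which we make Hermitian by averaging with $B^*$.

The free pencil
\[
 G=H_{\cQ}\perp\begin{pmatrix}-B&M^*\\M&0\end{pmatrix}
\]
vanishes on $\{(Wy,\omega y,\xi):y\in\cU^k,\ \xi\in\cU^f\}$, which has dimension $e$. By Theorem~\ref{thm:AB}, all $G_i$ vanish on some $e$-dimensional subspace $S\subseteq K^n\oplus K^e\oplus K^f$.

Let $V$ be the image of $S$ in $K^e$. If $(v,0,\xi)\in S$, then $q_i(v)=0$ for all $i$, so $v=0$. The kernel of $S\to V$ is therefore a subspace $T$ of $K^f$, and $\dim V=e-\dim T$. Pairing $T$ with $S$ shows that $M$ maps $V_{\cU}$ into $(T^\perp)_{\cU}$, which has dimension $f-\dim T$. So $\ker M$ meets $V_{\cU}$ in dimension at least $k$, and $\omega\,\cU^k\subseteq V_{\cU}$. Distinct words are linearly independent over $K$, so no nonzero row vector over $K$ annihilates $\omega$. It follows that $V=K^e$.

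Hence $S=\{(cw,w,Yw):w\in K^e\}$ for matrices $c,Y$ over $K$. Isotropy of $S$ now reads
\[
 c^tH_{\cQ}c=B-M^*Y-Y^tM.
\]
Since $M\omega=0$, we obtain $(c\omega)^*H_{\cQ}(c\omega)=\Phi$.
\end{proof}

\begin{corollary}
\label{cor:CP}
\leavevmode
\begin{enumerate}
\item Let $a_1,\ldots,a_n\in K^\times$ and $p\in\Kx$. If $p=\sum_ja_jv_j^*v_j$ with $v_j\in\cU$, then the $v_j$ can be chosen in $\Kx$.
\item Two anisotropic systems are isometric over $K$ if and only if their free pencils are isometric over $\cU$.
\end{enumerate}
\end{corollary}

\begin{proof}
(i) Put $g=\langle a_1,\ldots,a_n\rangle$. If $g$ is anisotropic, apply Theorem~\ref{thm:CP} to $\{g,0,\ldots,0\}$. Otherwise $g$ contains $\left(\begin{smallmatrix}0&1\\1&0\end{smallmatrix}\right)$, which takes the value $p$ at $(1,p/2)$.

(ii) If $H_{\cQ}\cong H_{\cQ'}$, Theorem~\ref{thm:CP} with $d=0$ gives $c\in\Mat_n(K)$ with $c^tq_ic=q_i'$ for all $i$. It is invertible because $\cQ'$ is anisotropic. The converse is immediate.
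\end{proof}

Over the real and complex numbers, positivity on matrices implies the existence of a sum of Hermitian squares, by Helton \cite{Helton2002} for polynomials and by Vol\v{c}i\v{c} \cite{Volcic2021} for rational functions. Part~(i) says that denominators never lower the number of squares, over any base field of characteristic different from $2$. Harrison had shown that polynomial multipliers do not lead to a uniform bound on this number \cite{Harrison2011}.

\section{Evaluations and the adjoint algebra}
\label{sec:adjoints}

We view an evaluation of size $N$ over $E$ as the quadratic form
\[
 v\longmapsto\sum_i\Tr(X_iv^tq_iv)
 \qquad\text{on }\Mat_{n\times N}(E).
\]
Off-diagonal blocks of $X$ can be used to impose linear conditions on $v$.

\begin{lemma}
\label{lem:constraint}
Let $g$ be a quadratic form on $V_1$ and let $\ell:V_1\to V_2$ be linear. The form $\widetilde g(u,w)=g(u)+2w(\ell u)$ on $V_1\oplus V_2^\vee$ satisfies $\widetilde g\sim g|_{\ker\ell}$.
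\end{lemma}

\begin{proof}
The annihilator of $\im\ell$ lies in the radical, so we may assume that $\ell$ is onto. If $V'$ is a complement of $\ker\ell$, then $V'\oplus V_2^\vee$ is nondegenerate and hyperbolic. Its orthogonal complement is the graph of a linear map $\ker\ell\to V_2^\vee$. On this graph, $\widetilde g(u,w)=g(u)$.
\end{proof}

\begin{proposition}[Realization of trace forms]
\label{prop:realize}
Suppose that $\bigcap_i\ker q_i=0$. Let $E/K$ be a field extension and $\lambda$ an $E$-linear functional on $A_E=A(\cQ)\otimes_KE$. There is an evaluation of size $rn$ over $E$ such that
\[
 \cQ(X)\sim\bigl(a\mapsto\lambda(a^\sigma a)\bigr).
\]
\end{proposition}

\begin{proof}
The map $\pi:(E^n)^r\to E^n$ given by $(z_i)\mapsto\sum q_iz_i$ is onto. A basis of its kernel supplies the columns of matrices $Z_1,\ldots,Z_r$ of size $n\times(r-1)n$. A matrix $\phi$ is the first component of an element of $A_E$ exactly when $(z_i)\mapsto\sum q_i\phi z_i$ factors as $\psi^t\pi$, and then $\psi$ is unique. So the first projection identifies $A_E$ with the kernel of
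\[
 \ell(\phi)=\sum_iq_i\phi Z_i.
\]

A $\sigma$-symmetric element of $A_E$ has the form $(s,s^{\op})$ with every $q_is$ symmetric, and the tuple $(q_is)_i$ determines $s$. Hence there are symmetric $Y_i\in\Mat_n(E)$ such that $\lambda(s,s^{\op})=\sum\Tr(Y_iq_is)$ for all such elements. By \eqref{eq:square},
\[
 \lambda(a^\sigma a)=\sum_i\Tr(Y_i\phi^tq_i\phi)
 \qquad\text{for }a=(\phi,\psi^{\op})\in A_E.
\]
Put $X_i=\left(\begin{smallmatrix}Y_i&Z_i\\Z_i^t&0\end{smallmatrix}\right)$. The value of $\cQ(X)$ at the block matrix $v=(\phi\mid w)$ is
\[
 \sum_i\Tr(Y_i\phi^tq_i\phi)+2\Tr\bigl(w^t\ell(\phi)\bigr),
\]
and Lemma~\ref{lem:constraint} applies.
\end{proof}

The simple factors of the adjoint algebra may have centers larger than $K$. The following lemma handles this, with no separability assumption.

\begin{lemma}[Detection by transfers]
\label{lem:transfer}
Let $F/k$ be a finite extension and $g$ a nondegenerate quadratic form over $F$. Suppose that $s\circ g_{Fk'}$ is hyperbolic for every rational extension $k'/k$ and every $k'$-linear map $s:Fk'\to k'$. Then $g$ is hyperbolic.
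\end{lemma}

\begin{proof}
Assume first that $F=k(\theta)$, and choose a nonzero $k$-linear map $s_0:F\to k$. Take $k'=k(y)$ and $s(\alpha)=s_0((1+y\theta)\alpha)$. The hypothesis says that the nondegenerate form $s_0\circ g+y\,(s_0\circ\theta g)$ is hyperbolic. By Theorem~\ref{thm:AB} with $r=2$, the forms $s_0\circ g$ and $s_0\circ\theta g$ vanish on a common $k$-subspace $\Lambda$ of half the dimension. For $s_0\circ g$, the space $\Lambda$ is its own orthogonal and $\theta\Lambda$ is orthogonal to $\Lambda$. Hence $\Lambda$ is an $F$-subspace. For $v,w\in\Lambda$ we then have $s_0(\alpha g(v,w))=0$ for all $\alpha\in F$, so $g(v,w)=0$. Thus $g$ is hyperbolic.

In general, write $F=k(\theta_1,\ldots,\theta_l)$ and $F_1=k(\theta_1)$. Let $k'/k$ be rational and let $s_1:Fk'\to F_1k'$ be nonzero and $F_1k'$-linear. The form $s_1\circ g_{Fk'}$ satisfies the hypothesis for the simple extension $F_1k'/k'$, so it is hyperbolic. Therefore $g$ satisfies the hypothesis for $F/F_1$, and we conclude by induction on $l$.
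\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:Pfister}]
A hyperbolic decomposition of $m\times\cQ$ induces one of $m\times\cQ(X)$. This gives necessity in both parts. For sufficiency, split off the common radical. This does not change the Witt classes of the evaluations, and adding a zero system preserves hyperbolicity. So we may assume that $\bigcap_i\ker q_i=0$. Put $A=A(\cQ)$.

(i) Apply Proposition~\ref{prop:realize} with $E=K$ and $\lambda=\Tr_{A/K}$, and then Theorem~\ref{thm:First}(i).

(ii) Let $(B,\tau)$ be a $\sigma$-stable simple factor of $A/\Jac A$. By Theorem~\ref{thm:First}(ii), it suffices to show that $\tau$ is hyperbolic. Let $Z$ be the center of $B$, let $F=Z^\tau$, and put $T=\Tr_{Z/F}\circ\Trd$. For a field extension $L/F$ and a symmetric unit $c$ of $B_L=B\otimes_FL$, define
\[
 g_c(b)=T(c\,b^\tau b)\qquad(b\in B_L).
\]
This is a nondegenerate quadratic form over $L$.

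We claim that every $g_c$ is hyperbolic. Let $E/K$ be rational. Then $B\otimes_KE=B_{FE}$ is a quotient of $A_E$; write $\bar a$ for the image of $a$. If $c$ is defined over $FE$ and $s:FE\to E$ is $E$-linear, Proposition~\ref{prop:realize} with $\lambda(a)=s(T(c\bar a))$ shows that $s\circ g_c$ is hyperbolic. Now take the generic element $c=\sum t_jb_j$, where the $b_j$ form an $F$-basis of the symmetric elements of $B$. Lemma~\ref{lem:transfer}, applied to $F(t)/K(t)$, shows that this $g_c$ is hyperbolic over $F(t)$. The claim follows from (S1).

Suppose that $\tau$ is not hyperbolic, and choose $L$ as in Theorem~\ref{thm:KT}. Then $B_L=\End_\Delta(W)$, and $\tau_L$ is adjoint to a nonhyperbolic Hermitian form $h$ on $W$. Here $\Delta$ is $L$, a quadratic field extension of $L$, or a quaternion division algebra over $L$, with its standard involution. The quadratic form $\widehat h(w)=h(w,w)$ over $L$ is not hyperbolic: the hyperbolic and anisotropic parts of $h$ give hyperbolic and anisotropic quadratic forms, respectively.

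Let $w_1,\ldots,w_d$ be an orthogonal basis of $W$, and put $\alpha_j=h(w_j,w_j)\in L^\times$. If $c$ is diagonal in this basis, with entries $c_j\in L(y)^\times$, then
\[
 g_c(b)=\kappa\sum_jc_j\alpha_j^{-1}\,\widehat h(bw_j),
\]
where $\kappa=1$ if $\Delta=L$ and $\kappa=2$ otherwise. The map $b\mapsto(bw_j)_j$ is bijective. For suitable $c_j$ we therefore have $g_c\cong\langle y,1,\ldots,1\rangle\otimes\widehat h$ over $L(y)$. By the claim and (S2), $\widehat h$ is hyperbolic, a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:inertia}]
Only sufficiency needs proof. In each part the evaluations of $\cQ$ and $\cQ'$ over $K$ have equal ranks. Take $X_i=\left(\begin{smallmatrix}0&T_i\\T_i^t&0\end{smallmatrix}\right)$, of size $(r+1)n\leq2rn$, and apply Theorem~\ref{thm:ranks}. After replacing $\cQ'$ by an isometric system, we get $q_i'=q_is$ for all $i$, with $s$ invertible. Since the $q_i'$ are symmetric, $u=(s,s^{\op})$ is a symmetric unit of $A=A(\cQ)$.

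For any system $\{p_i\}$ and any symmetric unit $v=(t,t^{\op})$ of its adjoint algebra, the map
\[
 A(\{p_it\})\longrightarrow A(\{p_i\}),
 \qquad(\phi,\psi^{\op})\longmapsto(\phi,(t\psi t^{-1})^{\op}),
\]
is an isomorphism that carries the canonical involution to $a\mapsto v^{-1}a^\sigma v$. Apply this to $2m\times\cQ$. It identifies the adjoint algebra of $m\times(\cQ\perp-\cQ')$ with $\Mat_{2m}(A)$, equipped with the involution adjoint to the Hermitian form $m\times\langle1,-u\rangle$.

By Theorem~\ref{thm:Pfister}, the system $m\times(\cQ\perp-\cQ')$ is hyperbolic, with $m=1$ in case~(i) and with some $m\geq1$ in the other cases. Over each $\sigma$-stable simple factor of $A/\Jac A$, the form $m\times\langle1,-\bar u\rangle$ is then hyperbolic, and Witt cancellation gives
\[
 m\times\langle1\rangle\cong m\times\langle\bar u\rangle.
\]
If $K$ is real closed, Hermitian forms over such a factor are classified by rank, or by rank and signature \cite[Chapter~10]{Scharlau1985}. So in case~(iii) we may also take $m=1$ in these isometries.

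On a pair of simple factors exchanged by $\sigma$, every symmetric unit has the form $a^\sigma a$. Hence there is a unit $a\in\Mat_m(A)$ with
\[
 uI_m=a^\sigma(1+j)a,
 \qquad j=j^\sigma\in\Jac\Mat_m(A).
\]
The element $j$ is nilpotent, and the binomial series for $(1+j)^{1/2}$ has coefficients in $\mathbb Z[1/2]$. So $1+j$ has a symmetric square root. Absorbing it into $a$ gives $uI_m=a^\sigma a$. By \eqref{eq:square}, the first component of $a$ is an isometry from $m\times\cQ'$ to $m\times\cQ$.
\end{proof}

\begin{example}
\label{ex:Xu}
First's pair $\cR$ \cite[Example~2.2]{First2020} consists of
\[
 R_1=-z_1^2+2z_2z_4+z_3^2,\qquad R_2=2z_3z_4.
\]
Take $X_1=\left(\begin{smallmatrix}1&0\\0&0\end{smallmatrix}\right)$ and $X_2=\left(\begin{smallmatrix}0&1\\1&0\end{smallmatrix}\right)$. For $a,b\in K^4$,
\[
 \cR(X)(a,b)=R_1(a)+2R_2(a,b)=-a_1^2+2(a_2+b_3)a_4+a_3(a_3+2b_4).
\]
Thus $\cR(X)\sim\langle-1\rangle$. Each counterexample in \cite{Xu2026} built from $\cR$ is the sum of $\cR$ and a hyperbolic pair, so its evaluation at $X$ has signature $-1$ at every ordering.

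On the other hand, $\cR$ is metabolic, as both forms vanish where $z_1=z_3$ and $z_4=0$. All its nondegenerate evaluations are therefore hyperbolic. So degenerate evaluations cannot be omitted from Theorem~\ref{thm:Pfister}.
\end{example}

\section{Nondegenerate evaluations and metabolic systems}
\label{sec:metabolic}

We need the Hermitian version of Higman's linearization trick. It holds over any base field of characteristic different from $2$.

\begin{lemma}
\label{lem:Higman}
Let $\Phi$ be a Hermitian matrix over $\Kx$. There is a nondegenerate hyperbolic form $\eta$ over $K$ such that $\Phi\perp\eta$ is congruent over $\Kx$ to a linear matrix.
\end{lemma}

\begin{proof}
Suppose that $\Phi$ has degree $\delta\geq2$, with top homogeneous part $\sum_{i\geq2}x_i\Phi^{(i)}$. Let $a$ and $b$ be the block columns $(x_iI)_{i\geq2}$ and $(\frac12\Phi^{(i)})_{i\geq2}$. The top part is Hermitian, so it equals $a^*b+b^*a$. Put $\Phi_0=\Phi-a^*b-b^*a$. The substitution $(v,\alpha,\beta)\mapsto(v,\alpha-bv,\beta-av)$ gives
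\[
 \Phi\perp\begin{pmatrix}0&-I\\-I&0\end{pmatrix}
 \cong
 \begin{pmatrix}\Phi_0&a^*&b^*\\a&0&-I\\b&-I&0\end{pmatrix}.
\]
The right side has degree at most $\delta-1$, and we continue by induction.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:metabolic}]
A half-dimensional totally isotropic subspace for $m\times\cQ$ gives one for $m\times\cQ(X)$. This proves necessity.

We prove sufficiency in both parts together. In case~(i), the field $E$ is $K$, and a form is called \emph{null} if its total signature is zero. In case~(ii), $E$ ranges over the rational extensions of $K$, and \emph{null} means hyperbolic. We assume that all nondegenerate evaluations of $\cQ$ are null. We must show that $m\times\cQ$ is metabolic, with $m$ a power of $2$ in case~(i) and $m=1$ in case~(ii).

\emph{Step 1: we may assume that $q_1$ is nondegenerate.}
Choose $T_i$ as in (F3), and put $X_i^0=\left(\begin{smallmatrix}0&T_i\\T_i^t&0\end{smallmatrix}\right)$, of size $N$. Then $\cQ(X^0)$ is nondegenerate. Let $\cP$ be the system on $(K^n)^N$ whose first member is $\cQ(X^0)$ and whose other members are the forms $e_{jj}\otimes q_i$, where the $e_{jj}$ are the diagonal matrix units. Every evaluation of $\cP$ is an evaluation of $\cQ$, so $\cP$ satisfies the hypothesis.

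Suppose that $m\times\cP$ vanishes on a subspace $\Lambda\subseteq(K^{mn})^N$ of dimension $mnN/2$. Each of the $N$ projections of $\Lambda$ to $K^{mn}$ is totally isotropic for $m\times\cQ$, and one has dimension at least $mn/2$. Since $H_{\cQ}$ is nondegenerate, $\ii(m\times\cQ)\leq mn/2$. Thus $m\times\cQ$ is metabolic, and we may replace $\cQ$ by $\cP$.

\emph{Step 2: we may assume that the operators $J_i=q_1^{-1}q_i$ generate a semisimple algebra $B$.}
The $J_i$ are self-adjoint for $q_1$. Let $W\subseteq K^n$ be maximal among the $B$-submodules that are totally isotropic for $q_1$, and let $W'$ be its orthogonal for $q_1$. Then $W'$ is a submodule and $q_i(W,W')=0$ for all $i$. So $\cQ$ induces a system $\cQ'$ on $W'/W$, with $q_1'$ nondegenerate. If $m\times\cQ'$ is metabolic, taking preimages shows that $m\times\cQ$ is metabolic.

We check that $\cQ'$ satisfies the hypothesis. Whenever $\cQ(X)$ is nondegenerate of size $N$, the subspace $E^N\otimes W$ is totally isotropic with orthogonal $E^N\otimes W'$, so $\cQ(X)\sim\cQ'(X)$. Now suppose only that $\cQ'(X)$ is nondegenerate, and put $X_t=(X_1+tI,X_2,\ldots,X_r)$. The polynomial $\det\cQ(X_t)$ is nonzero. In case~(i), fix an ordering. For all sufficiently small $t>0$ in $K$, the form $\cQ(X_t)$ is nondegenerate and $\cQ'(X_t)$ has the same signature as $\cQ'(X)$. That signature is therefore zero. In case~(ii), $\cQ'(X_t)$ is hyperbolic over $E(t)$, and (S1) applies at $t=0$.

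Replace $\cQ$ by $\cQ'$. By maximality of $W$, no nonzero submodule is now totally isotropic for $q_1$. Every submodule thus meets its orthogonal trivially and has a complement. The algebra $B$ has a faithful semisimple module, so it is semisimple.

\emph{Step 3: all evaluations are null.}
Let $X$ be any tuple of size $N$ over $E$, and put
\[
 \beta=I_N\otimes q_1,\qquad
 C=\Mat_N(E)\otimes_KB,\qquad
 s=\sum_iX_i\otimes J_i\in C.
\]
The algebra $C$ is semisimple, since $E/K$ is rational. It is stable under the adjoint involution $*$ of $\beta$. We have $s^*=s$, and $\cQ(X)$ is the form $\beta(a,sa)$.

By semisimplicity there is $y_0\in C$ with $sy_0s=s$. After averaging, we may take $y_0^*=y_0$. Then $y=y_0sy_0$ satisfies
\[
 y^*=y,\qquad sys=s,\qquad ysy=y.
\]
The idempotents $p=1-ys$ and $p^*=1-sy$ have images $\ker s$ and $\ker y$. Let $z=1$ in case~(i), and let $z$ be a new indeterminate in case~(ii). Over $E(z)$, the self-adjoint matrix
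\[
 \widetilde s=\begin{pmatrix}s&p^*\\p&zy\end{pmatrix}
\]
defines the quadratic form
\[
 g(a,b)=\beta(a,sa)+z\beta(b,yb)+2\beta(p^*b,pa).
\]
The first two terms are nondegenerate forms on $\im(1-p)$ and $\im(1-p^*)$. The third is a perfect pairing between $\im p$ and $\im p^*$. Moreover, $s$ maps $\im(1-p)$ isomorphically onto $\im(1-p^*)$, and $\beta(sa,ysa)=\beta(a,sa)$. Hence $g$ is nondegenerate and
\begin{equation}
\label{eq:double}
 g\sim\langle1,z\rangle\otimes\cQ(X).
\end{equation}

The substitution $x_i\mapsto J_i$ maps the free algebra over $E(z)$ onto $B\otimes_KE(z)$ and respects the involutions. So $\widetilde s$ is the image of a Hermitian polynomial matrix $\Phi$. By Lemma~\ref{lem:Higman}, $\Phi\perp\eta$ is congruent to a linear matrix $\sum\widetilde X_ix_i$. Substituting the $J_i$ gives
\[
 g\perp(\eta\otimes q_1)\cong\cQ(\widetilde X).
\]
This evaluation is nondegenerate, hence null. By \eqref{eq:double}, together with (S2) in case~(ii), the form $\cQ(X)$ is null.

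Theorem~\ref{thm:Pfister} now shows that $m\times\cQ$ is hyperbolic, with $m=1$ in case~(ii). In case~(i), we may take $m$ to be a power of $2$ by Theorem~\ref{thm:First}(i). Since $q_1$ is nondegenerate, both subspaces in a hyperbolic decomposition have half the dimension. Thus $m\times\cQ$ is metabolic.
\end{proof}

Together, Theorems~\ref{thm:AB} and~\ref{thm:metabolic} give a local--global principle for all Hermitian forms over $\cU$.

\begin{corollary}[The Witt group of the free skew field]
\label{cor:Witt}
Every nondegenerate Hermitian form $h$ over $\cU$ is Witt equivalent to a nondegenerate free pencil $H_{\cQ}$. For any such $\cQ$:
\begin{enumerate}
\item the Witt class of $h$ is torsion if and only if every nondegenerate evaluation of $\cQ$ over $K$ has total signature zero, and its order is then a power of $2$;
\item $h$ is hyperbolic if and only if every nondegenerate evaluation of $\cQ$ over every rational extension of $K$ is hyperbolic.
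\end{enumerate}
\end{corollary}

\begin{proof}
Write $h/2=c\,\Gamma^{-1}b$ as in (F1). In the Hermitian linear matrix
\[
 \begin{pmatrix}0&c&b^t\\c^t&0&-\Gamma^*\\b&-\Gamma&0\end{pmatrix},
\]
the lower right $2\times2$ block is nondegenerate and hyperbolic. Its Schur complement is $c\,\Gamma^{-1}b+(c\,\Gamma^{-1}b)^*=h$. This gives $\cQ$. By Theorem~\ref{thm:AB}, the form $m\times h$ is hyperbolic exactly when $m\times\cQ$ is metabolic. Both statements now follow from Theorem~\ref{thm:metabolic}.
\end{proof}

\end{document}
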